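\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dT}{\mathbf{T}}
\newcommand{\dU}{\mathbf{U}}
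\newcommand{\dW}{\mathbf{W}}
\newcommand{\dX}{\mathbf{X}}
\newcommand{\dY}{\mathbf{Y}}
\newcommand{\dZ}{\mathbf{Z}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spe}{sp}

\title{Categorified Virtual Structure Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Savvas attached a deformation invariant class in $K_0(X)$ to an almost perfect obstruction theory on a Deligne-Mumford stack $X$ over a smooth base. We lift this class to an object of a canonical stable $\infty$-category whose $K$-theory spectrum is the $G$-theory of $X$. The construction applies to almost perfect obstruction theories on all finite type morphisms of Noetherian Artin stacks. It rests on the fact that the local derived enhancements of $X$ form a gerbe whose automorphisms act unipotently.

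We obtain virtual pullbacks on higher $G$-theory and a polynomial refinement of the virtual structure sheaf. The polynomial satisfies Morse inequalities in families, and evaluating them at $-1$ gives deformation invariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Virtual invariants are obtained by integrating over a moduli space $X$ as though it had the expected dimension. A perfect obstruction theory makes this possible. It produces the virtual cycle of Li-Tian \cite{LT} and Behrend-Fantechi \cite{BF}, and also a virtual structure sheaf in the Grothendieck group $K_0(X)$ of coherent sheaves \cite{BF,Lee}.

For several moduli spaces of Donaldson-Thomas theory, perfect obstruction theories are only given locally. Chang-Li \cite{CL} showed how to glue the virtual cycle in this situation. To do the same in $K$-theory, Kiem-Savvas \cite{KS} introduced almost perfect obstruction theories. Their main theorem concerns a Deligne-Mumford stack $X$ over a smooth quasi-projective complex scheme, with such a theory $\phi$. It embeds the coarse intrinsic normal cone $\mathfrak c$ in the obstruction sheaf $\Ob_\phi$ and gives a deformation invariant class
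\begin{equation}\label{KSclass}
0^!_{\Ob_\phi}[\oO_{\mathfrak c}]\in K_0(X).
\end{equation}
Localization and Riemann-Roch theorems for this class were proved in \cite{KS2,Sav}, and it has been applied to wall crossing in \cite{KLT}.

In spite of its name, the virtual structure sheaf \eqref{KSclass} is only a class. More is available when $X$ is the truncation of a quasi-smooth derived stack $\dX$. Then there is an object $\oO_\dX$, it commutes with base change, and each homotopy sheaf $\pi_i\oO_\dX$ has a class of its own. No condition on the stabilizers or on the base is needed \cite{Kha}. However, there are global obstructions to finding $\dX$, even for a perfect obstruction theory \cite{Sch}.

\begin{question*}
Does an almost perfect obstruction theory determine a virtual structure sheaf which is an object, has homotopy sheaves and commutes with base change? Does it do so for Artin stacks over an arbitrary base?
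\end{question*}

We show that it does, and the idea is to keep all the local derived enhancements instead of gluing them. Any two of them are locally isomorphic, so they form a gerbe over $X$. The automorphisms in this gerbe can act nontrivially on the homotopy sheaves (Example~\ref{nontrivial}), but they always act \emph{unipotently}. By a theorem of Kolchin and d\'evissage, such actions are invisible to $K$-theory.

Our main results are collected in the following statement.

\begin{thm*}
Let $f\colon X\to S$ be a finite type morphism of Noetherian Artin stacks with an almost perfect obstruction theory $\phi$ (Definition~\ref{APOT}). There are a canonical stable $\infty$-category $\dD(X,\phi)$ with a bounded t-structure and exact functors
\[
D^b(S)\xrightarrow{\ f_\phi^*\ }\dD(X,\phi)\xleftarrow{\ \iota_*\ }D^b(X)
\]
with the following properties.
\begin{enumerate}
\item The functor $\iota_*$ is t-exact and induces an equivalence of $K$-theory spectra. Hence $f_\phi^*$ induces a virtual pullback $f^!\colon G(S)\to G(X)$, and the object $\oO_X\virt=f_\phi^*\oO_S$ defines a polynomial
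\[
P_X(q)=\sum_{i\ge0}[\pi_i\oO_X\virt]\,q^i\in K_0(X)[q].
\]
\item In the setting of \eqref{KSclass}, $P_X(-1)$ is the class of Kiem-Savvas. If $\phi$ comes from a quasi-smooth derived stack $\dX$, then $P_X(q)=\sum_i[\pi_i\oO_\dX]\,q^i$ (Proposition~\ref{comparison}).
\item The object $\oO_X\virt$ commutes with base change, in the sense of Theorem~\ref{basechange}. The map $f^!$ commutes with Gysin maps and with proper representable pushforwards, and $(gf)^!\simeq f^!g^!$ for compatible triples (Theorem~\ref{functoriality}).
\item If $S$ is the spectrum of a discrete valuation ring, with generic point $\eta$ and closed point $0$, there are coherent sheaves $T_i$ on $X_0$ such that
\[
P_{X_0}(q)=\spe P_{X_\eta}(q)+(1+q)\sum_{i\ge0}[T_i]\,q^i,
\]
where $\spe$ is the specialization map (Theorem~\ref{morse}).
\end{enumerate}
\end{thm*}

Thus the existence and deformation invariance of \eqref{KSclass} hold without the Deligne-Mumford condition, without smoothness of the base and without a ground field. To our knowledge the category and the polynomial are new even for a perfect obstruction theory on a projective scheme. Part (2) also shows that each class $[\pi_i\oO_\dX]$ depends only on the almost perfect obstruction theory of $\dX$. One might hope to replace $\dD(X,\phi)$ by a derived enhancement of $X$, or at least to push $\oO_X\virt$ forward to a perfect complex on $S$ when $f$ is proper. Both hopes fail (Proposition~\ref{ribbon}).

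Virtual pullbacks on $K_0$ were constructed by Qu \cite{Qu} for morphisms of Deligne-Mumford type with a global perfect obstruction theory; see also \cite{KP}. For quasi-smooth derived stacks see \cite{CFK,Kha}. A global perfect obstruction theory also gives a derived structure by intersecting the normal cone with the zero section \cite{MR}, but the normal cone does not commute with base change. Our local lemmas in \S\ref{localsec} on existence and uniqueness of enhancements are variants of known facts; compare \cite{Sch,OT}. The interpolation in \S\ref{funsec} is in the spirit of \cite{KKP}, and the filtration in the Appendix is Serre's \cite{Ser}.

\subsection*{Layout of the paper}
In \S2 we study unipotent sheaves on gerbes. In \S3 we extend almost perfect obstruction theories to Artin stacks and prove that their derived charts form a unipotent gerbe. The virtual structure sheaf is constructed in \S4, where we prove deformation invariance and functoriality. The Morse inequalities, numerical consequences and examples are in \S5. The Appendix contains the comparison with \eqref{KSclass}.

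\subsection*{Notation and conventions}
Stacks are Noetherian Artin stacks over $\mathbb Z$; in particular they are quasi-compact and quasi-separated. ``Locally'' refers to the smooth topology. Derived geometry is based on simplicial commutative rings. A bold letter $\dU$ denotes a derived stack and $U$ denotes its truncation. For $T\to S$, we write $X_T$ for the classical base change of $X$ and $\dU_T$ for the derived base change of $\dU$.

We write $D^b(\dU)$ for the stable $\infty$-category of complexes with bounded coherent homotopy sheaves $\pi_i=h^{-i}$. Its heart is $\Coh(U)$, and functors between such categories are derived. $K$-theory is connective, $G(X)=K(\Coh X)$ and $K_0(X)=\pi_0G(X)$. We use three results on $K$-theory.
\begin{enumerate}
\item[(K1)] A small stable $\infty$-category with a bounded t-structure has the same $K$-theory as its heart \cite{Bar}.
\item[(K2)] Let $\mathsf B$ be a full subcategory of an abelian category $\mathsf A$, closed under finite sums, subobjects and quotients. If every object of $\mathsf A$ has a finite filtration with quotients in $\mathsf B$, then $K(\mathsf B)\simeq K(\mathsf A)$ \cite[Theorem 4]{Qui}.
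\item[(K3)] Pullback $G(X)\to G(X\times\bA^1)$ is an equivalence \cite[\S3]{Kha}.
\end{enumerate}
We also use four standard facts of derived geometry. Here $\dT$ and $\dW$ are derived affine schemes.
\begin{enumerate}
\item[(D1)] If $\dY\to\dZ$ is smooth and representable and $\dT$ lies over $\dZ$, the extensions to $\dT$ of a $\dZ$-morphism $T\to\dY$ form a nonempty connected space.
\item[(D2)] Every quasi-smooth (resp.\ smooth) derived affine scheme over $W$ is the base change of one over $\dW$.
\item[(D3)] Given two quasi-smooth derived affine schemes over $\dW$, every isomorphism of their base changes to $W$ extends to an isomorphism over $\dW$.
\item[(D4)] A quasi-smooth closed immersion is Zariski locally the derived zero locus of finitely many functions \cite[\S2.3]{KR}. In particular quasi-smooth morphisms have finite Tor-amplitude.
\end{enumerate}
The first three follow from obstruction theory along the Postnikov tower of $\dT$ or $\dW$ \cite{TV}. The $i$-th step, for $i\ge1$, is governed by groups $\Ext^k(L,N)$ on a derived affine scheme, where $L$ is the relative cotangent complex and $N$ lies in degrees $\le-i$. These vanish for $k\ge0$ if $L$ is a vector bundle, and for $k\ge1$ if $L$ is perfect of amplitude $[-1,0]$.

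\section{$K$-Theory of Unipotent Sheaves}

In this section we consider diagrams of derived stacks whose truncations cover a stack $X$. We single out a category of complexes on such a diagram whose $K$-theory is $G(X)$, and give a criterion for belonging to it.

\subsection{Covering systems}

\begin{defi}[Covering system]\label{system}
A \emph{covering system} of $X$ is an essentially small $\infty$-category $\aA$, with a functor $a\mapsto\dU_a$ to Noetherian derived stacks and smooth morphisms, and with compatible smooth morphisms $U_a\to X$. We require that:
\begin{enumerate}
\item the $U_a$ cover $X$;
\item for all $a,b$, the stack $U_a\times_XU_b$ is covered by smooth morphisms $U_c\to U_a\times_XU_b$ which come from roofs $a\leftarrow c\to b$.
\end{enumerate}
\end{defi}

Taking limits with respect to pullback, set
\[
D^b(\aA)=\lim_a D^b(\dU_a),\qquad \Coh(\aA)=\lim_a\Coh(U_a).
\]
The transition functors are t-exact, so $D^b(\aA)$ has a t-structure with heart $\Coh(\aA)$. Finitely many $U_a$ cover $X$, and by (2) a sheaf which vanishes on them is zero. Hence the t-structure is bounded and every object of $\Coh(\aA)$ is Noetherian.

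For an arrow $b\to a$ we have $U_b=\dU_b\times_{\dU_a}U_a$. So restriction to $U_a$, followed by pushforward to $\dU_a$, defines a t-exact functor $\iota_*\colon D^b(X)\to D^b(\aA)$.

\begin{lem}\label{ff}
The functor $\Coh(X)\to\Coh(\aA)$ is fully faithful, and its image is closed under subobjects and quotients.
\end{lem}

\begin{proof}
Let $\fF,\gG\in\Coh(X)$. Take a compatible family of homomorphisms $\fF|_{U_a}\to\gG|_{U_a}$, or of subsheaves of $\fF|_{U_a}$. The pullbacks of its members for $a$ and $b$ agree on each $U_c$ in Definition~\ref{system}(2), hence on $U_a\times_XU_b$. So the family descends uniquely to $X$. Closure under quotients follows by exactness.
\end{proof}

\begin{defi}[Unipotent sheaf]
An object of $\Coh(\aA)$ is \emph{unipotent} if it has a finite filtration with quotients in $\Coh(X)$. We let $\dD(\aA)\subset D^b(\aA)$ be the full subcategory of complexes with unipotent homotopy sheaves.
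\end{defi}

By Lemma~\ref{ff} the unipotent sheaves form a Serre subcategory. So $\dD(\aA)$ is stable, inherits the t-structure, and is generated by $\Coh(X)$ under shifts and extensions. Now (K1) and (K2) give the following.

\begin{prop}\label{devissage}
The functor $\iota_*$ induces an equivalence $G(X)\simeq K(\dD(\aA))$.
\end{prop}

We identify these spectra from now on. The class $[M]\in K_0(X)$ of a unipotent sheaf is that of the sheaf $\gr M$ on $X$, for any filtration as above.

Suppose that $f\colon X\to S$ is given and that the maps $U_a\to S$ are extended compatibly to quasi-smooth maps $\dU_a\to S$. We then have a pullback $f_\aA^*\colon D^b(S)\to D^b(\aA)$. We call $\aA$ \emph{unipotent} (over $S$) if $f_\aA^*$ takes values in $\dD(\aA)$. It suffices to check this on $\Coh(S)$. In this case we put
\[
f_\aA^!=K(f_\aA^*)\colon G(S)\lr G(X).
\]

\begin{rmk}\label{refine}
Let $\aA,\bB$ be covering systems over $S$, and let $r\colon D^b(\aA)\to D^b(\bB)$ be a t-exact functor with $r\iota_*\simeq\iota_*$ and $rf_\aA^*\simeq f_\bB^*$. An example is restriction along a functor $\bB\to\aA$ of covering systems over $S$. Then $r$ maps $\dD(\aA)$ to $\dD(\bB)$ and induces the identity of $G(X)$. So if $\aA$ is unipotent, then $\bB$ is unipotent, $f_\aA^!\simeq f_\bB^!$, and $[\pi_if_\aA^*\fF]=[\pi_if_\bB^*\fF]$ for all $i$ and $\fF$.
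\end{rmk}

\subsection{A criterion for unipotence}
Let $\Sm_X$ be the category of affine schemes smooth over $X$, with smooth $X$-morphisms.

\begin{defi}[Pregerbe]
A covering system $\aA$ of derived affine schemes is a \emph{pregerbe} if its homotopy category is fibred in groupoids over $\Sm_X$ and any two objects over the same $U$ are locally isomorphic.
\end{defi}

These two conditions already imply Definition~\ref{system}(2). We write $\Aut(a)$ for the group of homotopy classes of automorphisms of $a$ over the identity of $U_a$. For $M\in\Coh(\aA)$ it acts $\oO_{U_a}$-linearly on $M_a$. An operator $g$ is unipotent if $g-1$ is nilpotent.

\begin{prop}\label{kolchin}
Let $\aA$ be a pregerbe and $M\in\Coh(\aA)$. If every element of every $\Aut(a)$ acts unipotently on $M_a$, then $M$ is unipotent.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that all the actions are trivial. Two objects $a,b$ become isomorphic on a smooth cover of $U_a\times_XU_b$, and the resulting isomorphism between the pullbacks of $M_a$ and $M_b$ is independent of all choices. These isomorphisms therefore glue, satisfy the cocycle condition and respect the arrows of $\aA$. So $M\in\Coh(X)$.

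\emph{Step 2.} In general, $M$ is Noetherian and the hypothesis passes to subobjects and quotients. So it suffices to show that if $M\neq0$, then $M$ has a nonzero subobject with trivial actions.

By Lemma~\ref{ff}, the annihilator of an object of $\Coh(\aA)$ is an ideal of $\oO_X$. Replace $M$ by a nonzero subobject whose annihilator $J$ is as large as possible. Then all nonzero subobjects of $M$ have annihilator $J$. There are no ideals $J_1,J_2\supsetneq J$ with $J_1J_2\subset J$, since $J_1$ would kill $J_2M\ne0$. So $J$ defines an integral closed substack $Z\subset X$.

The schemes $Z_a=Z\times_XU_a$ are reduced. The torsion submodules of the $\oO_{Z_a}$-modules $M_a$ form a subobject whose support is smaller than $Z$, so they vanish. Replace $M$ once more by a nonzero subobject of minimal rank $m>0$ on $Z$. We claim that the actions are now trivial.

\emph{Step 3.} For $a$ with $Z_a$ integral, let $Q_a$ be the subspace of the generic fibre of $M_a$ spanned by the images of all $g-1$ with $g\in\Aut(a)$. Kolchin's theorem says that a group of unipotent matrices over a field can be put in triangular form. Hence $\dim Q_a<m$. Automorphisms restrict along any arrow $h\colon c\to a$, so $h^*Q_a\subset Q_c$ whenever $Z_c$ is integral. Fix $a$ with $\dim Q_a$ maximal. Then this inclusion is always an equality.

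Put $N_a=M_a\cap Q_a$. For any $h\colon c\to a$, the submodule $N_c=h^*N_a\subset M_c$ has torsion-free quotient on $Z_c$, so it is determined by its generic fibres. By the equality just proved, applied to affine open subsets of $U_c$, it does not depend on $h$. The $N_c$ are therefore compatible with all arrows.

Let $X^\circ$ be the open image of $U_a$. For any $b$, the arrows $c\to b$ for which $c$ also maps to $a$ cover $U_b\times_XX^\circ$ and form a sieve. So the $N_c$ descend to a subsheaf of $M_b$ on this open set. Let $N_b$ be the largest subsheaf of $M_b$ with this restriction. Its formation commutes with flat pullback, so we obtain a subobject $N\subset M$ of rank $\dim Q_a<m$. By minimality $N=0$. Thus $Q_a=0$, and by maximality all $Q_b$ vanish. Since $M$ is torsion-free on $Z$, the claim follows.
\end{proof}

\section{Almost Perfect Obstruction Theory on Artin Stacks}

Let $f\colon X\to S$ be a morphism of finite type. We put the definition of \cite{KS} in a form which is local in the smooth topology, and then study its derived enhancements.

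\subsection{The definition}
For an affine scheme $U$ over $X$ and an $\oO(U)$-module $M$, put
\[
T^1_U(M)=\Ext^1(\bL_{X/S}|_U,M).
\]
Let $\Ob$ be a coherent sheaf on $X$. A natural transformation $j_U\colon T^1_U(M)\to\Ob|_U\otimes M$ can be restricted along any morphism of affine schemes $U'\to U$, by viewing $\oO(U')$-modules as $\oO(U)$-modules. We call a compatible family $j=(j_U)$ an \emph{obstruction map}. Obstruction maps glue in the smooth topology, because sections of $\Ob|_U\otimes M$ do.

If $U\in\Sm_X$, then $T^1_U(M)=\Ext^1(\bL_{U/S},M)$, since $\Omega_{U/X}$ is projective. A \emph{perfect obstruction theory} on $U$ is a morphism $E\to\bL_{U/S}$ whose cone lies in degrees $\le-2$, with $E$ perfect of amplitude $[-1,0]$. As $U$ is affine, it makes no difference to use $\bL_{U/S}^{\ge-1}$ here. It induces the obstruction map
\[
T^1_U(M)\lr\Ext^1(E,M)=h^1(E^\vee)\otimes M.
\]

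\begin{defi}[Almost perfect obstruction theory]\label{APOT}
An \emph{almost perfect obstruction theory} $\phi=(\Ob_\phi,j)$ on $f$ is a coherent sheaf on $X$ with an obstruction map, subject to the following condition. The stack $X$ is covered by objects $U\in\Sm_X$ on which $j_U$ is induced by a perfect obstruction theory $E\to\bL_{U/S}$ and an isomorphism $h^1(E^\vee)\cong\Ob_\phi|_U$.
\end{defi}

\begin{exam}\label{sources}
(1) An almost perfect obstruction theory in the sense of \cite[Definition 3.1]{KS} gives one in our sense. It consists of perfect obstruction theories on an \'etale cover and descent data for their obstruction sheaves, locally induced by isomorphisms of obstruction theories. So the obstruction maps glue.

(2) Let $E\to\bL_{X/S}$ have cone in degrees $\le-2$, with $E$ perfect of amplitude $[-1,1]$. It gives an almost perfect obstruction theory with sheaf $h^1(E^\vee)$. Indeed, for $U\in\Sm_X$ the map $\Omega_{U/X}[-1]\to\bL_{X/S}|_U$ lifts to $E|_U$, and the cone of the lift is a perfect obstruction theory on $U$. This applies to $E=\bL_{\dX/S}|_X$ when $\dX\to S$ is quasi-smooth.
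\end{exam}

\subsection{Derived charts}\label{localsec}
A \emph{chart} is a derived affine scheme $\dU$, quasi-smooth over $S$, with a smooth $S$-morphism $U\to X$. A \emph{morphism of charts} is a smooth $S$-morphism $\dU'\to\dU$ together with a refinement of its truncation to an $X$-morphism. The perfect obstruction theory $\bL_{\dU/S}|_U\to\bL_{U/S}$ has an obstruction sheaf $\Ob(\dU)$ and an obstruction map $j_\dU$. A morphism of charts induces an isomorphism $\Ob(\dU')\cong\Ob(\dU)|_{U'}$ which respects the obstruction maps.

\begin{defi}[$\phi$-chart]
A \emph{$\phi$-chart} is a chart $\dU$ with an isomorphism $\theta\colon\Ob(\dU)\to\Ob_\phi|_U$ such that $\theta j_\dU=j_U$. We let $\aA_\phi$ be the $\infty$-category of $\phi$-charts and morphisms of charts which respect $\theta$.
\end{defi}

We compute with \emph{Kuranishi models} $(V,F,s)$. Here $V=\Spec A$ is smooth over $S$, $F$ is a finite free $A$-module, and $s\in F$ has zero scheme $U$, with ideal $I$. The derived zero locus $\dZ(s)$ has the Koszul complex $\wedge^\bullet F^\vee$ as its structure sheaf. Its obstruction sheaf is the cokernel of $ds\colon T_{V/S}|_U\to F|_U$. Let $\xi_V\in T^1_U(I/I^2)$ be the class of $\bL_{U/S}\to\bL_{U/V}\to I/I^2[1]$. Then
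\begin{equation}\label{xi}
j_{\dZ(s)}(\xi_V)\ \text{ is the image of }s\in F\otimes_AI\ \text{ in }\Ob(\dZ(s))\otimes I/I^2.
\end{equation}

\begin{lem}\label{exist}
Every $U\in\Sm_X$ has, \'etale locally, a closed embedding in an affine scheme $V$ smooth over $S$. Given such an embedding, the following hold Zariski locally on $V$.
\begin{enumerate}
\item Every chart with truncation $U$ is isomorphic to some $\dZ(s)$.
\item Every perfect obstruction theory on $U$ is isomorphic to that of some $\dZ(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
\'Etale locally, $U\to S$ factors through an affine scheme $S_0$ smooth over $S$, and we take $V=\bA^n_{S_0}$. By (D1) the embedding extends to $\dU\to V$. This is a quasi-smooth closed immersion, so (D4) gives (1).

For (2), put $\Omega=\Omega_{V/S}|_U$ and lift $\Omega\to\bL_{U/S}$ to $E$. The lift is surjective on $h^0$, so $E\cong[P\to\Omega]$ for a vector bundle $P$. The morphism to $\bL_{U/S}^{\ge-1}=[I/I^2\to\Omega]$ is represented by the identity of $\Omega$ and a surjection $P\to I/I^2$. After shrinking $V$, the bundle $P$ is free and this surjection lifts to a surjection $s\colon F^\vee\to I$.
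\end{proof}

\begin{lem}\label{unique}
Let $(V,F,s)$ and $(V',F',s')$ be Kuranishi models of $U,U'\in\Sm_X$, and let $h\colon V'\to V$ be an $S$-morphism extending an \'etale $X$-morphism $U'\to U$. Let $\vartheta\colon\Ob(\dZ(s'))\to\Ob(\dZ(s))|_{U'}$ be an isomorphism which respects the obstruction maps. Then $\vartheta$ lifts to a linear map $u\colon F'\to h^*F$ with $u(s')=h^*s$. For any such $u$, the induced morphism $\dZ(s')\to\dZ(s)$ is \'etale.
\end{lem}

\begin{proof}
Let $V'=\Spec A'$ and let $I'$ be the ideal of $U'$. Write $O=\Ob(\dZ(s))|_{U'}$ and $N=\ker(h^*F\to O)$. Choose any lift $u_0\colon F'\to h^*F$ of $\vartheta$.

The class $\xi_{V'}$ is the image of $\xi_V$ under $I/I^2\to I'/I'^2$. By \eqref{xi} and the hypothesis on $\vartheta$, the element $h^*s-u_0(s')$ of $h^*F\otimes_{A'}I'$ maps to zero in $O\otimes_{A'}I'=O\otimes I'/I'^2$. So it comes from $N\otimes_{A'}I'$. Since $s'\colon F'^\vee\to I'$ is onto, it equals $w(s')$ for some $w\colon F'\to N$. Take $u=u_0+w$.

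At each point of $U'$, the map of tangent complexes induced by $(h,u)$ is an isomorphism on $h^0$ because $U'\to U$ is \'etale. On $h^1$ it is given by $\vartheta$. So $\dZ(s')\to\dZ(s)$ is \'etale.
\end{proof}

The next lemma is the heart of the construction.

\begin{lem}\label{unipotent}
Let $g$ be an automorphism of a chart $\dU$ over the identity of $U\in\Sm_X$, and suppose that $g$ acts unipotently on $\Ob(\dU)$. Then $g$ acts unipotently on $\pi_i(\fF|_\dU)$ for every $\fF\in\Coh(S)$ and every $i$.
\end{lem}

\begin{proof}
The statement is \'etale local, so let $\dU=\dZ(s)$, with embedding $e\colon\dU\to V$. The $S$-morphisms $e$ and $eg$ agree on $U$, so they are homotopic over $S$ by (D1). We may thus regard $g$ as a $V$-morphism.

A $V$-morphism $\dU\to\dZ(s)$ is a nullhomotopy of $s|_\dU$. In the Koszul complex, this is represented by an element of $F^\vee\otimes F$ with boundary $s$. So up to homotopy $g$ is induced by a linear map $u\colon F\to F$ with $u(s)=s$. It acts on the complex $K_\bullet=\wedge^\bullet F^\vee\otimes\fF|_V$, which computes $\fF|_\dU$, by the chain map $\wedge^\bullet u^\vee\otimes1$.

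Differentiating $u(s)=s$ gives $u\circ ds=ds$ on $U$. So $u-1$ kills the image of $ds$ in $F|_U$, and by hypothesis it is nilpotent on the cokernel. Hence $u$ is unipotent modulo $I$, and so is $\wedge^iu^\vee$. For any $n$, a high power of $g-1$ therefore maps $K_i$ into $I^nK_i$, and the module of cycles $Z_i$ into $Z_i\cap I^nK_i$. For large $n$ this intersection lies in $IZ_i$ by the Artin-Rees lemma. Since $I$ kills Koszul homology, $g-1$ is nilpotent on $H_i(K_\bullet)$.
\end{proof}

\begin{thm}\label{gerbe}
For every almost perfect obstruction theory $\phi$, the $\infty$-category $\aA_\phi$ is a unipotent pregerbe.
\end{thm}

\begin{proof}
The $\phi$-charts cover $X$ by Lemma~\ref{exist}(2). Given a $\phi$-chart $\dU$ and a morphism $U'\to U$ in $\Sm_X$, (D2) gives a smooth lift $\dU'\to\dU$, and $\theta$ pulls back to it. By (D1), every arrow is Cartesian in the homotopy category. Here we use that a morphism between smooth $\dU$-schemes is smooth if its truncation is. So the homotopy category is fibred in groupoids over $\Sm_X$.

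By Lemma~\ref{exist}(1), two $\phi$-charts over $U$ locally have Kuranishi models with the same $V$. Lemma~\ref{unique} with $h=\mathrm{id}$ gives an \'etale morphism of $\phi$-charts between them. It is the identity on $U$, hence an isomorphism. So $\aA_\phi$ is a pregerbe.

Automorphisms of a $\phi$-chart over the identity of $U$ act trivially on $\Ob(\dU)$. Unipotence now follows from Lemma~\ref{unipotent} and Proposition~\ref{kolchin}.
\end{proof}

\section{Virtual Structure Sheaves as Objects}

Let $f\colon X\to S$ have an almost perfect obstruction theory $\phi$. We now combine \S2 and \S3, and establish the properties of the resulting virtual structure sheaf.

\subsection{Virtual structure sheaves}

\begin{defi}
We put $\dD(X,\phi)=\dD(\aA_\phi)$, $f_\phi^*=f_{\aA_\phi}^*$ and $f^!=f_{\aA_\phi}^!$. The \emph{virtual structure sheaf} is the object
\[
\oO_X\virt=f_\phi^*\oO_S=(\oO_\dU)_{\dU\in\aA_\phi}\in\dD(X,\phi).
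\]
Its \emph{homotopy polynomial} is $P_X(q)=\sum_i[\pi_i\oO_X\virt]\,q^i\in K_0(X)[q]$.
\end{defi}

This makes sense by Theorem~\ref{gerbe} and Proposition~\ref{devissage}. We have $[\oO_X\virt]=f^![\oO_S]=P_X(-1)$.

\begin{prop}\label{comparison}
\leavevmode
\begin{enumerate}
\item If $\phi$ is induced by a quasi-smooth morphism $\dX\to S$, then $[\pi_i\oO_X\virt]=[\pi_i\oO_\dX]$ for all $i$, and $f^!$ is induced by the pullback $D^b(S)\to D^b(\dX)$.
\item If $X$, $S$ and $\phi$ are as in \eqref{KSclass}, then $[\oO_X\virt]=0^!_{\Ob_\phi}[\oO_{\mathfrak c}]$.
\end{enumerate}
\end{prop}

\begin{proof}
The derived affine schemes smooth over $\dX$ are $\phi$-charts. They form a covering system $\bB$ with $D^b(\bB)=D^b(\dX)$, so (1) follows from Remark~\ref{refine}. Part (2) is proved in the Appendix.
\end{proof}

\subsection{Deformation invariance}
Let $v\colon T\to S$ be any morphism of Noetherian stacks. Pull $\Ob_\phi$ back to $X_T$, and compose $j$ with the map on $\Ext^1$ induced by $\bL_{X/S}|_{X_T}\to\bL_{X_T/T}$. Call the resulting pair $\phi_T$. If $\dU$ is a $\phi$-chart, then every derived affine scheme smooth over $\dU_T$ is a $\phi_T$-chart, by base change for the cotangent complex. In particular $\phi_T$ is an almost perfect obstruction theory on $f_T\colon X_T\to T$.

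The stacks $\dU_T$, for $\dU\in\aA_\phi$, form a covering system $\aA_\phi\times_ST$ of $X_T$. Smooth descent on each $\dU_T$ gives a restriction functor from $D^b(\aA_{\phi_T})$ to $D^b(\aA_\phi\times_ST)$ as in Remark~\ref{refine}. So $\aA_\phi\times_ST$ is unipotent, and
\[
r\colon\dD(X_T,\phi_T)\lr\dD(\aA_\phi\times_ST)
\]
is t-exact and induces the identity of $G(X_T)$. By construction,
\begin{equation}\label{object}
r(\oO_{X_T}\virt)\simeq(\oO_{\dU_T})_{\dU\in\aA_\phi}.
\end{equation}

If $v$ has finite Tor-dimension, the Gysin map $v^!\colon G(X)\to G(X_T)$ is defined by pullback to the derived fibre product $X\times^{\mathbf R}_ST$ and (K1). On $K_0$ it is $[\gG]\mapsto\sum_i(-1)^i[\Tor_i^S(\gG,\oO_T)]$.

\begin{thm}\label{basechange}
\leavevmode
\begin{enumerate}
\item If $v$ has finite Tor-dimension, pullback along the maps $\dU_T\to\dU$ defines a functor $v^*\colon\dD(X,\phi)\to\dD(\aA_\phi\times_ST)$ which induces $v^!$. Moreover
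\[
v^*\oO_X\virt\simeq r(\oO_{X_T}\virt),\qquad v^!f^!\simeq f_T^!v^*,\qquad v^![\oO_X\virt]=[\oO_{X_T}\virt].
\]
If $v$ is flat, then $P_{X_T}(q)=v^!P_X(q)$.
\item If $v$ is proper and representable, with base change $v_X\colon X_T\to X$, then $f^!v_*\simeq v_{X*}f_T^!$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Pullback defines $v^*\colon D^b(\aA_\phi)\to D^b(\aA_\phi\times_ST)$, and $v^*f_\phi^*\simeq r(f_T)_{\phi_T}^*v^*$. By base change for the closed immersions $U\to\dU$, the functor $v^*\iota_*$ is the composite
\[
D^b(X)\lr D^b(X\times^{\mathbf R}_ST)\xrightarrow{\ \kappa\ }D^b(\aA_\phi\times_ST),
\]
where $\kappa$ restricts to $U\times^{\mathbf R}_ST$ and pushes forward to $\dU_T$. The functor $\kappa$ is t-exact, and on hearts it is the inclusion of $\Coh(X_T)$. So it takes values in $\dD(\aA_\phi\times_ST)$ and induces the identity of $G(X_T)$. Since $\Coh(X)$ generates $\dD(X,\phi)$, the functor $v^*$ preserves unipotence and induces $v^!$. The three formulas follow. If $v$ is flat then $v^*$ is t-exact, which gives the last claim.

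(2) Pushforward along the maps $\dU_T\to\dU$ defines $v_*\colon D^b(\aA_\phi\times_ST)\to D^b(\aA_\phi)$. We have $v_*\iota_*\simeq\iota_*v_{X*}$, so this functor preserves unipotence and induces $v_{X*}$. Derived base change gives $f_\phi^*v_*\simeq v_*r(f_T)^*_{\phi_T}$.
\end{proof}

\subsection{Functoriality}\label{funsec}
In \cite[\S4.2]{KS}, deformation invariance is formulated with a compatible triple of obstruction theories. We now prove the general form of that statement.

Let $X\xrightarrow{f}Y\xrightarrow{g}S$ be of finite type. Let $\phi_f,\phi_g$ and $\phi=(\Ob,j)$ be almost perfect obstruction theories on $f,g$ and $gf$, the first two with sheaves $\Ob_f$ and $\Ob_g$. A \emph{pair} $U\to W$ consists of $W\in\Sm_Y$ and $U\in\Sm_{X_W}$.

\begin{defi}[Compatible triple]\label{triple}
The three theories are \emph{compatible} if there are homomorphisms
\begin{equation}\label{obseq}
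\Ob_f\xrightarrow{\ \alpha\ }\Ob\xrightarrow{\ \beta\ }f^*\Ob_g\lr0
\end{equation}
and a cover of $X$ by pairs $U\to W$ with morphisms of distinguished triangles
\begin{equation}\label{triangles}
\vcenter{\xymatrix{
E_g|_U\ar[r]\ar[d]&E\ar[r]\ar[d]^e&E_f\ar[r]^-{\delta}\ar[d]&E_g|_U[1]\ar[d]\\
\bL_{W/S}|_U\ar[r]&\bL_{U/S}\ar[r]&\bL_{U/W}\ar[r]&\bL_{W/S}|_U[1].
}}
\end{equation}
Here the vertical arrows come from perfect obstruction theories which induce $\phi_g$ on $W$, $\phi$ on $U$ and $(\phi_f)_W$ on $U$, and the top row induces $\alpha$ and $\beta$. In particular \eqref{obseq} is exact.
\end{defi}

\begin{thm}\label{functoriality}
For a compatible triple, $(gf)^!\simeq f^!g^!$. In particular $[\oO_X\virt]=f^![\oO_Y\virt]$, where both virtual structure sheaves are taken over $S$.
\end{thm}

When $f$ is the base change of a regular embedding $v$, with the obstruction theory given by its normal bundle, $f^!=v^!$ by Proposition~\ref{comparison}(1). This is the case treated in \cite{KS}.

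\begin{proof}
\emph{Step 1: composite charts.} A \emph{composite chart} over a pair $U\to W$ consists of a $\phi_g$-chart $\dW$, a quasi-smooth morphism of derived affine schemes $\dU\to\dW$ with truncation $U\to W$, and a $(\phi_f)_W$-chart structure on $\dU_0=\dU\times_\dW W$.

Then $\dU_0\to Y$ is a $\phi_f$-chart. Indeed, $\Ext^1(\bL_{U/W},M)\to\Ext^1(\bL_{U/Y},M)$ is bijective, both groups being $\Ext^1(\bL_{X/Y}|_U,M)$. So the connecting map from $T_{W/Y}|_U$ vanishes, and $\dU_0$ has the same obstruction sheaf and obstruction map over $W$ as over $Y$. A morphism of composite charts is a commutative square of morphisms of charts $\dU'\to\dU$ and $\dW'\to\dW$, lying over $f$, which respects the $\phi_g$-chart and $\phi_f$-chart structures.

We claim that composite charts form a covering system $\bB$ of $X$. They cover $X$ by (D2). Given two of them, $\dU_i\to\dW_i$ for $i=1,2$, cover $W_1\times_YW_2$ using roofs $\dW_1\leftarrow\dW_3\to\dW_2$. Next cover
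\[
(U_1\times_{W_1}W_3)\times_{X_{W_3}}(U_2\times_{W_2}W_3)
\]
by smooth affine schemes $U_3$. Lifting $U_3$ to a smooth scheme over $\dU_i\times_{\dW_i}\dW_3$ gives two composite charts over $U_3\to W_3$. Their base changes to $W_3$ are locally isomorphic by Theorem~\ref{gerbe}, and the isomorphisms extend over $\dW_3$ by (D3). This gives the required roofs.

Pullback along the maps $\dU\to\dW$ defines $\Phi\colon D^b(\aA_{\phi_g})\to D^b(\bB)$. Restriction to $\dU_0$ followed by pushforward to $\dU$ defines a t-exact functor $\kappa\colon D^b(\aA_{\phi_f})\to D^b(\bB)$ with $\kappa\iota_*\simeq\iota_*$. By base change, $\Phi\iota_*\simeq\kappa f_{\phi_f}^*$. Hence $\Phi$ preserves unipotence and induces $f^!$. Since $\Phi g_{\phi_g}^*\simeq(gf)_\bB^*$, the system $\bB$ is unipotent and
\begin{equation}\label{composite}
(gf)_\bB^!\simeq f^!g^!.
\end{equation}

\emph{Step 2: framings.} A \emph{framing} of a chart $\dU$ of $gf$ is a pair of maps $\Ob_f|_U\to\Ob(\dU)\to\Ob_g|_U$. An isomorphism $\Ob(\dU)\to\Ob|_U$ is \emph{framed} if it carries these maps to $\alpha$ and $\beta$. A $\phi$-chart is framed by means of $\theta$. A composite chart is framed by the cotangent triangle of $\dU\to\dW\to S$. Two framed isomorphisms differ by an automorphism $1+\nu$ of $\Ob|_U$ with
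\begin{equation}\label{nu}
\nu\alpha=0,\qquad\beta\nu=0.
\end{equation}
By exactness of \eqref{obseq}, such a $\nu$ factors through $\beta$ and satisfies $\nu^2=0$.

Index the pairs of Definition~\ref{triple} by $\lambda$. After \'etale shrinking, Lemma~\ref{exist}(2) and (D2) give a composite chart $\dU_\lambda\to\dW_\lambda$ which induces $E_g$ and $E_f$. Its cotangent triangle has a connecting map $\delta'\colon E_f\to E_g|_U[1]$. The maps $\delta$ and $\delta'$ have the same composite to $\bL_{W/S}|_U[1]$. Their difference therefore factors through the cone of $E_g|_U\to\bL_{W/S}|_U$. This cone lies in degrees $\le-2$, so it receives no nonzero map from $E_f$. Thus $\delta=\delta'$.

The two triangles are therefore isomorphic, by an isomorphism which is the identity on $E_g|_U$ and $E_f$. We get a framed isomorphism $\theta_\lambda\colon\Ob(\dU_\lambda)\to\Ob|_{U_\lambda}$ and a second middle arrow $e'$ in \eqref{triangles}, with obstruction map $j'_\lambda=\theta_\lambda j_{\dU_\lambda}$. The left square of \eqref{triangles} gives $\beta j'_\lambda=\beta j$. The roofs of Step 1 show that, locally on $U_\lambda\times_XU_\mu$,
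\[
j'_\mu=(1+\nu)j'_\lambda\quad\text{for some $\nu$ satisfying \eqref{nu}.}
\]

\emph{Step 3: interpolation.} Let $t$ be the coordinate of $\bA^1$. On $U_\lambda\times\bA^1$, the arrow $(1-t)e+te'$ also fits into \eqref{triangles}. By the five lemma it is a perfect obstruction theory over $S\times\bA^1$. Its obstruction map is $j^t_\lambda=(1-t)j+tj'_\lambda$. Since $\nu$ factors through $\beta$, we have $\nu j'_\lambda=\nu j$, and hence
\begin{equation}\label{jt}
j^t_\mu=(1+t\nu)j^t_\lambda.
\end{equation}

Let $\aA^t$ consist of the framed charts of $X\times\bA^1\to S\times\bA^1$ which locally map to some $U_\lambda\times\bA^1$ and admit there a framed isomorphism carrying $j_\dU$ to $j^t_\lambda$. Its morphisms are those which respect the framings. Define $\aA^0$ and $\aA^1$ on $X\to S$ in the same way, with $t=0$ and $t=1$.

All three are unipotent pregerbes, by the proof of Theorem~\ref{gerbe}. Indeed, they cover by Lemma~\ref{exist}(2) and are fibred in groupoids by (D1) and (D2). Two objects over the same base are locally isomorphic by \eqref{jt} and Lemma~\ref{unique}. An automorphism respects the framing, so it acts on $\Ob(\dU)$ as $1+\nu$ with $\nu^2=0$, and Lemma~\ref{unipotent} applies.

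Let $H\colon G(S\times\bA^1)\to G(X\times\bA^1)$ be the virtual pullback of $\aA^t$. Write $p$ for the projections along $\bA^1$ and $i_k$ for the inclusion of the fibre over $k=0,1$. A derived affine scheme smooth over the fibre at $k$ of a chart in $\aA^t$ belongs to $\aA^k$. So the proof of Theorem~\ref{basechange}(1) gives $(gf)^!_{\aA^k}\simeq i_k^!Hp^*$. By (K3), both $i_0^!$ and $i_1^!$ are inverse to $p^*$. Therefore $(gf)^!_{\aA^0}\simeq(gf)^!_{\aA^1}$.

Finally, the framings give functors $\aA_\phi\to\aA^0$ and $\bB\to\aA^1$. For the second we use that every composite chart is joined by roofs to the $\dU_\lambda$. Remark~\ref{refine} and \eqref{composite} complete the proof.
\end{proof}

\section{Morse Inequalities and other Applications}

In this section we study how the coefficients of $P_X(q)$ vary in families. We then give examples which mark the limits of the theory. Fibres always carry the obstruction theory obtained by base change.

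\subsection{Morse inequalities}
Let $S$ be the spectrum of a discrete valuation ring with uniformizer $\varpi$ and generic point $\eta$, and let $v\colon\{0\}\to S$ be the closed point. For a sheaf $M$, let $M[\varpi]$ be the kernel of $\varpi$. The Gysin map $v^![\gG]=[\gG/\varpi\gG]-[\gG[\varpi]]$ vanishes on sheaves coming from $X_0$. So it factors through the \emph{specialization map} $\spe\colon K_0(X_\eta)\to K_0(X_0)$.

\begin{thm}\label{morse}
Let $X\to S$ have an almost perfect obstruction theory. There are coherent sheaves $T_i$ on $X_0$, almost all zero, such that
\[
P_{X_0}(q)=\spe P_{X_\eta}(q)+(1+q)\sum_{i\ge0}[T_i]\,q^i.
\]
\end{thm}

\begin{proof}
Put $M_i=\pi_i\oO_X\virt$. The homotopy sheaves of $v^*M_i$ are $M_i/\varpi M_i$ and $M_i[\varpi]$. By Theorem~\ref{basechange}(1) they are unipotent, and
\[
[M_i/\varpi M_i]-[M_i[\varpi]]=v^![M_i]=\spe[\pi_i\oO_{X_\eta}\virt].
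\]
The last equality uses flat base change to $\eta$. On each chart, $v^*\oO_X\virt$ is the cone of multiplication by $\varpi$ on $\oO_\dU$. By \eqref{object} we get exact sequences
\[
0\lr M_i/\varpi M_i\lr r(\pi_i\oO_{X_0}\virt)\lr M_{i-1}[\varpi]\lr0.
\]
The formula follows with $T_i=\gr(M_i[\varpi])$.
\end{proof}

\subsection{Numerical invariants}
Now let $S$ be a Noetherian scheme and let $f\colon X\to S$ have an almost perfect obstruction theory. Assume that $f$ has affine diagonal and that $X$ has a good moduli space $\overline X$ which is proper over $S$. This holds for proper algebraic spaces, and for proper Deligne-Mumford stacks in characteristic zero. Pushforward to $\overline X$ is then exact, has no higher direct images and preserves coherence, and the same is true after base change \cite{Alp}. For a perfect complex $B$ on $X$ and $s\in S$ we may therefore define
\[
b_i(s,B)=\chi\big(X_s,\,B\otimes[\pi_i\oO_{X_s}\virt]\big)\in\mathbb Z.
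\]

\begin{thm}\label{numerical}
\leavevmode
\begin{enumerate}
\item The invariant $\chi(X_s,B\otimes[\oO_{X_s}\virt])=\sum_i(-1)^ib_i(s,B)$ is locally constant on $S$.
\item Suppose that $\overline X$ has an $S$-ample line bundle $L$ and that $B$ is a vector bundle. Let $p_i(s)$ be the polynomial $n\mapsto b_i(s,B\otimes L^n)$, and order polynomials by their values for large $n$. Then for every $k$, both $p_k$ and
\[
p_k-p_{k-1}+\dots+(-1)^kp_0
\]
are upper semicontinuous on $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Every specialization in $S$ is realized by a map from the spectrum of a discrete valuation ring $R$. By Theorem~\ref{basechange}(1), field extensions do not change the $b_i$. Let $\gG\in\Coh(X_R)$. Then $R\Gamma(X_R,B\otimes\gG)$ is a perfect complex of $R$-modules. Comparing its two fibres gives
\begin{equation}\label{chi}
\chi(X_0,B\otimes v^![\gG])=\chi(X_\eta,B\otimes\gG_\eta).
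\end{equation}
By Theorem~\ref{morse} with $q=-1$, the function in (1) is constant along specializations. So it is constant on irreducible components, hence locally constant.

For (2), let $t_i$ be the polynomial $n\mapsto\chi(X_0,B\otimes L^n\otimes T_i)$. It is the Hilbert polynomial of a coherent sheaf on $\overline X_0$, so $t_i\ge0$. By Theorem~\ref{morse} and \eqref{chi}, in passing from $\eta$ to $0$ the polynomial $p_k$ increases by $t_k+t_{k-1}$, and the alternating sum increases by $t_k$.

It remains to show that $p_i$ is constructible. By base change and Noetherian induction, we may assume that $S$ is integral and need only find a nonempty open set on which $p_i$ is constant. By generic flatness we may assume that all the sheaves $\gr\pi_i\oO_X\virt$ are flat over $S$. Then the $\pi_i\oO_\dU$ are flat, so they and their filtrations commute with base change. By \eqref{object}, $[\pi_i\oO_{X_s}\virt]$ is the class of the restriction of $\gr\pi_i\oO_X\virt$ to $X_s$. Applying \eqref{chi} to this flat sheaf shows that $p_i$ is constant.
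\end{proof}

The base in Theorem~\ref{numerical} may be singular, nonreduced or of mixed characteristic.

\subsection{Donaldson-Thomas theory}
By \cite[\S5]{KS}, almost perfect obstruction theories exist on d-critical Deligne-Mumford stacks. They also exist on proper moduli spaces of simple perfect complexes on Calabi-Yau threefolds and on Kirwan partial desingularizations of stacks of semistable objects, including the relative versions of both. Each of these therefore carries a category $\dD(X,\phi)$ and an object $\oO_X\virt$. In the proper case, the $K$-theoretic generalized Donaldson-Thomas invariants of \cite{KS} are the values at $q=-1$ of the polynomials
\[
\chi\big(X,B\otimes P_X(q)\big)\in\mathbb Z[q].
\]
Theorem~\ref{morse} describes how these polynomials change when the threefold is deformed.

We make no claim for the Artin stacks of strictly semistable objects on a Calabi-Yau threefold themselves. Their natural obstruction theories have amplitude $[-2,1]$ and do not fall under Example~\ref{sources}(2).

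\subsection{Sharpness}

\begin{exam}
Let $X=\{0\}\subset S=\bA^1$ be cut out by the coordinate. The general fibre is empty, while $P_{X_0}(q)=1+q$. So $q=-1$ is the only value at which the homotopy polynomial is always deformation invariant.
\end{exam}

\begin{exam}\label{nontrivial}
The sheaves $\pi_i\oO_X\virt$ need not lie in $\Coh(X)$, even over $S=\Spec\bC$. Take the Kuranishi model $V=\bA^2$, $s=(x^2,xy,y^2,0)$, and let $e_1,\dots,e_4$ be the basis of $F^\vee$. The Koszul cycle $z=y^2e_1-xye_2$ is not a boundary. Indeed, modulo $e_4$, the boundaries of the same bidegree are the scalar multiples of $x^2e_3-y^2e_1$. The substitution $e_4\mapsto e_4+z$ preserves $s$ and is the identity modulo $I$. So it is an automorphism of the $\phi$-chart $\dZ(s)$, and it moves the class of $e_4$ in $\pi_1$.
\end{exam}

\begin{prop}\label{ribbon}
There is a closed immersion $f\colon X\to S$ of proper complex schemes, with an almost perfect obstruction theory $\phi$, such that the operator $f_*f^!$ on $K_0(S)$ is not multiplication by any perfect complex. In particular $\phi$ is not induced by a quasi-smooth morphism $\dX\to S$.
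\end{prop}

\begin{proof}
By \cite[Exercise III.5.9]{Har}, $X=\bP^2$ has a square-zero extension $S$ with ideal $I\cong\oO(-3)$ and $\Pic S=0$. Since $\bL_{X/S}^{\ge-1}=I[1]$, the identity of this complex defines $\phi$, with $\Ob_\phi=I^\vee$. The base change of $f$ along itself is the identity of $X$, and its obstruction theory is that of the derived zero locus of the zero section of $I^\vee$. By Theorem~\ref{basechange}(2) and Proposition~\ref{comparison}(1),
\[
f^![f_*\oO_X]=[\oO_X]-[I].
\]
Suppose that $f_*f^!$ is multiplication by a perfect complex $B$. As $f_*\colon K_0(X)\to K_0(S)$ is bijective, $[B|_X]=[\oO_X]-[I]$. So $\det B$ restricts to $\oO(3)$ on $X$, which contradicts $\Pic S=0$. If $\dX$ existed, the pushforward of $\oO_\dX$ would be such a perfect complex, by (D4) and Proposition~\ref{comparison}(1).
\end{proof}

\appendix

\section{Comparison with the Gysin Map of a Sheaf Stack}

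Here we prove Proposition~\ref{comparison}(2). Thus $X$ is Deligne-Mumford and $S$ is a smooth quasi-projective complex scheme.

We first recall the construction of \cite[\S2]{KS}. Let $U\to X$ be \'etale with $U$ affine, and let $E\to\Ob_\phi|_U$ be a surjection from a vector bundle. Let $C_E\subset E$ be the preimage of $\mathfrak c$, and put $\hH_i(E)=\Tor_i^{\oO_E}(\oO_U,\oO_{C_E})$. A linear map $w\colon E'\to E$ over $\Ob_\phi|_U$ induces $w^*\colon\hH_i(E)\to\hH_i(E')$, functorially in $w$. For surjective $w$ this is an isomorphism. These isomorphisms glue the $\hH_i(E)$ to coherent sheaves $\hH_i$ on $X$, and
\[
0^!_{\Ob_\phi}[\oO_{\mathfrak c}]=\sum_i(-1)^i[\hH_i].
\]
For a Kuranishi model of a $\phi$-chart and $E=F|_U$, the cone $C_E$ is the normal cone $C_{U/V}$ \cite[\S4.1]{KS}.

The map $w^*$ is the gluing isomorphism even if $w$ is not surjective. To see this, choose $w'\colon E\to E'$ over $\Ob_\phi|_U$. Then $w$ is the inclusion $E'\to E'\oplus E$ followed by the surjection $(w,1)$, and this inclusion is a section of the surjection $(1,w')$.

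\begin{proof}[Proof of Proposition~\ref{comparison}(2)]
Let $\kK$ be the category of Kuranishi models $(V,F,s)$ with a $\phi$-chart structure on $\dZ(s)$ for which $U\to X$ is \'etale. Its morphisms are the data $(U'\to U,h,u)$ of Lemma~\ref{unique}, with $\vartheta$ given by the $\phi$-chart structures.

This is a covering system. Indeed, given two objects, embed an affine open subset $U_3$ of $U_1\times_XU_2$ in $V_1\times_SV_2\times\bA^n$. By Lemma~\ref{exist}(1), Zariski locally this embedding carries a Kuranishi model of a $\phi$-chart over $U_3$. Lemma~\ref{unique}, applied to the two projections, gives a roof. By Remark~\ref{refine} we may therefore compute $[\oO_X\virt]$ on $\kK$.

Filter the Koszul complex $K_\bullet=\wedge^\bullet F^\vee$ by $\mathrm{Fil}^nK_i=I^{n-i}K_i$, where $I^m=A$ for $m\le0$. The associated graded complex is $\wedge^\bullet F^\vee\otimes\gr_IA$, the Koszul complex which computes $\hH_i(F|_U)$. Its homology is coherent on $U$, so the first page of the spectral sequence has finitely many nonzero terms. By the Artin-Rees lemma, the spectral sequence converges to $H_i(K_\bullet)=\pi_i\oO_{\dZ(s)}$, with a finite filtration; see \cite[IV.A.3]{Ser}.

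The morphisms of $\kK$ respect the filtrations. By the remark before the proof, they act on the first page by the gluing isomorphisms of the $\hH_i$. Since \'etale pullback is exact, they induce isomorphisms on all later pages and on the filtration of the abutment. So we have a finite spectral sequence in $\Coh(\kK)$ which starts from the sheaves $\hH_i\in\Coh(X)$ and converges to the $\pi_i\oO_X\virt$. Taking Euler characteristics gives $\sum_i(-1)^i[\hH_i]=[\oO_X\virt]$.
\end{proof}

\end{document}
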